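\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cO}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Patterns in unbounded convex domains:\\ the optimal volume growth and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study patterns, that is, non-constant stable solutions of $-\Delta u=f(u)$ with Neumann conditions, in unbounded convex domains. Nordmann proved that they are one-dimensional if the volume $V(R)$ of the domain in a ball of radius $R$ is $O(R^2)$. We show that, for bounded solutions and any $f\in C^1$, it is enough that $\int^\infty \frac{R\log R}{V(R)}\,dR=\infty$. This condition is optimal: for every growth rate that violates it, the Allen--Cahn equation has a pattern in a strictly convex domain of $\R^4$.

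In dimension three, we remove the growth condition for all non-degenerate double-well potentials in uniformly smooth convex domains. The critical dimension for the Allen--Cahn equation in such domains is therefore three.
\end{abstract}

\paragraph{Keywords:} Stable solutions; Neumann problem; Convex domains; Volume growth; Allen--Cahn equation; De Giorgi's conjecture.

\medskip\noindent{\bf AMS Class. No:} 35B35, 35B06, 35B53, 35J61.

\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

Let $\Omega\subset\R^n$ be a smooth convex domain with outer unit normal $\nu$, and let $f\in C^1(\R)$. We are concerned with the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta u=f(u)&&\text{in }\Omega,\\
&\D_\nu u=0&&\text{on }\D\Omega,\\
&u\in C^3(\cO),\quad \nabla u\in L^\infty(\Omega).
\end{aligned}\right.
\end{equation}

\begin{definition}
A solution is \emph{stable} if
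\[
\F(\psi):=\int_\Omega|\nabla\psi|^2-f'(u)\psi^2\geq0
\]
for every Lipschitz function $\psi$ with compact support in $\cO$. A \emph{pattern} is a non-constant stable solution. It is \emph{planar} if, up to a rotation, $\Omega$ is a straight cylinder $\R\times\omega$ and $u$ is a strictly monotone function of $x_1$.
\end{definition}

Casten, Holland~\cite{CH} and Matano~\cite{Ma} showed that a bounded convex domain carries no pattern. For unbounded domains, write $\Omega_R=\Omega\cap B_R$ and $V(R)=|\Omega_R|$.

\begin{theorem}[{Nordmann, \cite[Theorem 1.5]{N}}]\label{th:N}
If $V(R)=O(R^2)$, every pattern is planar.
\end{theorem}

Nordmann suggests that the growth condition can be weakened substantially, and asks whether it can be relaxed in strictly convex domains. We find the exact condition for bounded solutions. It allows one more logarithm than parabolicity, and strict convexity does not improve it. We then show that the situation is different in dimension three.

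\subsection{Context, general remarks, and references}

Quadratic growth enters through the Liouville argument of Berestycki, Caffarelli and Nirenberg~\cite{BCN}. On manifolds without boundary and with nonnegative Ricci curvature, Farina, Mari and Valdinoci~\cite{FMV} obtain the analogue of Theorem~\ref{th:N} if the manifold is parabolic, or if $\int_{B_R}|\nabla u|^2=o(R^2\log R)$. The growth $R^2\log R$ is also reached in~\cite{N} for a class of domains. When $f\geq0$ and $u$ is bounded, quartic growth is allowed~\cite{DF,FMV}. For general $f$, we know of no earlier result beyond the parabolic range.

For $\Omega=\R^n$ and the Allen--Cahn nonlinearity $f(u)=u-u^3$, the question is the stable De Giorgi conjecture. Non-planar patterns exist for $n\geq8$~\cite{PW}. The case $n=3$ was settled recently by Chan, Fern\'andez-Real, Figalli, Florit-Simon and Serra~\cite{CFFFS} and by Liu, Luo, Wang, Wei, Wei and Wu~\cite{LLWWWW}. Both proofs follow the strategy of~\cite{CFFS} and rely on the estimates of Wang and Wei~\cite{WW}, whose boundary version is studied in~\cite{DDPS}. A proof for $n\leq7$ is announced in the preprint~\cite{OAI}. None of these theorems is used below.

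\subsection{Main results}

Our first result holds for every $f\in C^1$ and in every dimension.

\begin{theorem}\label{th:growth}
Let $u$ be a pattern of~\eqref{eq}. Then $u$ is planar in each of the following cases:
\begin{enumerate}
\item $u$ is bounded and $\displaystyle\int^\infty\frac{R\log R}{V(R)}\,dR=\infty$;
\item $\displaystyle\int^\infty\frac{R}{V(R)}\,dR=\infty$.
\end{enumerate}
\end{theorem}

The second case contains Theorem~\ref{th:N} and is the Neumann counterpart of~\cite{FMV}. The first case is the new one. It rests on the estimate $\int_{\Omega_R}|\nabla u|\leq CV(R)/\log R$, which we prove for all bounded stable solutions (Proposition~\ref{pr:log}). For the Allen--Cahn equation in $\R^3$, an energy bound of this order was obtained in~\cite{LLWWWW} by another method.

We call $\Omega$ \emph{strictly convex} if the second fundamental form of $\D\Omega$ is positive definite. We call it \emph{uniformly smooth} if, in balls of a fixed radius centered on $\D\Omega$, it is the epigraph of a function whose derivatives of each order are bounded independently of the center.

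\begin{theorem}\label{th:ex}
\begin{enumerate}
\item Let $n\geq4$, and let $\mathcal V$ be a positive nondecreasing function with
\[
\int^\infty\frac{R\log R}{\mathcal V(R)}\,dR<\infty.
\]
There is a uniformly smooth, strictly convex domain of $\R^n$ with $V=O(\mathcal V)$ in which the Allen--Cahn equation has a bounded pattern.
\item Let $\gamma>1$. There is a strictly convex domain of $\R^3$ with $V(R)=O(R^2\log^\gamma R)$ in which~\eqref{eq} has an unbounded pattern for $f(u)=e^{-2u}-e^{-u}$.
\end{enumerate}
\end{theorem}

The first condition of Theorem~\ref{th:growth} is thus necessary and sufficient among conditions on the volume. In particular, the bound $V(R)=O(R^2\log^\gamma R)$ forces all bounded patterns to be planar if and only if $\gamma\leq2$. It forces all patterns to be planar if and only if $\gamma\leq1$. This answers the question of~\cite{N}.

The first example needs $n\geq4$, and this is no accident. We say that $W\in C^\infty(\R)$ is a \emph{double-well potential} with wells $a_-<0<a_+$ if
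\[
W(a_\pm)=0,\qquad \{W'=0\}\cap[a_-,a_+]=\{a_-,0,a_+\},\qquad W''(a_\pm)>0>W''(0).
\]
No symmetry is required.

\begin{theorem}\label{th:3d}
Let $\Omega\subset\R^3$ be convex and uniformly smooth, and let $f=-W'$ for a double-well potential $W$. Every pattern with values in $[a_-,a_+]$ is planar.
\end{theorem}

The choice $\Omega=\R^3$, $W=\frac14(1-u^2)^2$ gives the theorem of~\cite{CFFFS,LLWWWW}. To our knowledge, the result for general $W$ is new even in $\R^3$. For the Allen--Cahn equation, Theorems~\ref{th:ex} and~\ref{th:3d} show that bounded patterns are planar in all uniformly smooth convex domains of $\R^n$ if and only if $n\leq3$.

Unlike Theorem~\ref{th:growth}, Theorem~\ref{th:3d} does not cover every nonlinearity. We have not been able to settle the following.

\begin{question}
Is every bounded pattern in a convex domain of $\R^3$ planar, for arbitrary $f\in C^1$?
\end{question}

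\subsection{Outline of the paper}

Section~\ref{s:prelim} collects the consequences of stability that we need. Theorems~\ref{th:growth}, \ref{th:ex} and~\ref{th:3d} are proved in Sections~\ref{s:growth}, \ref{s:ex} and~\ref{s:3d} respectively.

\section{Preliminaries: the stability inequality in convex domains}\label{s:prelim}

Convexity is used through the following classical fact.

\begin{lemma}[{\cite{CH,Ma}, see \cite[Section 2]{N}}]\label{l:bdry}
If $\Omega$ is smooth and convex, $v\in C^2(\cO)$ and $\D_\nu v=0$, then $\D_\nu|\nabla v|^2\leq0$ on $\D\Omega$.
\end{lemma}

Let $u$ be a pattern. We also write $\F(\cdot,\cdot)$ for the bilinear form associated with $\F$. For $\delta>0$, set
\[
w=|\nabla u|,\qquad w_\delta=\sqrt{w^2+\delta^2},\qquad G_\delta=|\nabla^2u|^2-|\nabla w_\delta|^2 .
\]
Set $G=w^2|\nabla(\nabla u/w)|^2$ on $\{w>0\}$ and $G=0$ elsewhere, so that $0\leq G\leq G_\delta\leq|\nabla^2u|^2$. Differentiating the equation gives
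\[
w_\delta\big(-\Delta w_\delta-f'(u)w_\delta\big)=-G_\delta-\delta^2f'(u),
\]
and $\D_\nu w_\delta\leq0$ by Lemma~\ref{l:bdry}. Hence, for compactly supported Lipschitz functions $\psi\geq0$ and $\eta$,
\begin{align}
\F(w_\delta,\psi)&\leq-\int_\Omega\big(G_\delta+\delta^2f'(u)\big)\frac{\psi}{w_\delta},\notag\\
\F(\eta w_\delta)+\int_\Omega G_\delta\eta^2&\leq\int_\Omega w_\delta^2|\nabla\eta|^2+\delta^2\int_\Omega|f'(u)|\eta^2.\label{SZd}
\end{align}
The second inequality is the first one with $\psi=\eta^2w_\delta$. Letting $\delta\to0$, we obtain
\begin{align}
\F(w,\psi)&\leq-\frac1{\|w\|_\infty}\int_\Omega G\psi,\label{sub}\\
\F(\eta w)+\int_\Omega G\eta^2&\leq\int_\Omega w^2|\nabla\eta|^2.\label{SZ}
\end{align}
The last inequality is that of Sternberg and Zumbrun~\cite{SZ}. It has the following standard consequence; compare~\cite{FMV}.

\begin{lemma}\label{l:rigid}
Let $E(R)=\int_{\Omega_R}w^2$. If $\int^\infty R\,dR/E(R)=\infty$, then $u$ is planar.
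\end{lemma}

\begin{proof}
The numbers $c_j=4^j/E(2^{j+1})$ have a divergent sum. For large $k$, choose $k'$ with $s_k:=\sum_{j=k}^{k'}c_j\geq k$. Let $\eta_k$ be the radial function that equals $1$ on $B_{2^k}$ and decreases linearly by $c_j/s_k$ between the radii $2^j$ and $2^{j+1}$, for $k\leq j\leq k'$. Then $\int w^2|\nabla\eta_k|^2\leq1/k$.

By~\eqref{SZ}, $G=0$ and $\F(\eta_kw)\to0$. The Cauchy--Schwarz inequality for the nonnegative form $\F$ gives $\F(w,\psi)=\lim\F(\eta_kw,\psi)=0$ for every test function $\psi$. So $w$ solves the linearized Neumann problem, and $w>0$ in $\cO$ by the strong maximum principle and Hopf's lemma. Since $G=0$, we have $\nabla u=we$ for a fixed unit vector $e$. The boundary condition gives $e\cdot\nu=0$ on $\D\Omega$, so $\Omega$ is a cylinder in the direction $e$.
\end{proof}

\section{Non-existence of patterns under a growth condition}\label{s:growth}

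\subsection{A logarithmic gain in the energy}

We may assume that $0\in\Omega$. By convexity, $V(2R)\leq2^nV(R)$. In particular, the conditions of Theorem~\ref{th:growth} do not depend on the origin.

\begin{proposition}\label{pr:log}
Let $u$ be a bounded stable solution of~\eqref{eq}. For $R\geq2$,
\[
\int_{\Omega_R}|\nabla u|\leq C\,\frac{V(R)}{\log R},\qquad \int_{\Omega_R}G\leq C\,\frac{V(R)}{R^2\log R}.
\]
\end{proposition}

\begin{proof}
Take $\delta=1/R$ and a cut-off $0\leq\eta\leq1$ with $\eta=1$ in $B_R$, $\eta=0$ outside $B_{2R}$ and $|\nabla\eta|\leq1/R$. By~\eqref{SZd},
\begin{equation}\label{Gd}
\int_\Omega G_\delta\eta^2\leq CR^{-2}V(R).
\end{equation}
The unit vector $\mathbf m=(\nabla u,\delta)/w_\delta\in\R^{n+1}$ satisfies $|\nabla\mathbf m|^2=G_\delta/w_\delta^2$. Its first $n$ components and its last one give, respectively,
\[
\Big|\dv\frac{\nabla u}{w_\delta}\Big|\leq\frac{\sqrt{nG_\delta}}{w_\delta},\qquad |\nabla\log w_\delta|\leq R\sqrt{G_\delta}.
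\]
Let $\Psi(\tau)$ be $0$ for $\tau\leq R^{-1/2}$, $1$ for $\tau\geq R^{-1/4}$, and affine in $\log\tau$ in between. The field $X=\Psi(w_\delta)\nabla u/w_\delta$ is tangent to $\D\Omega$, has norm at most $1$, and satisfies
\[
|\dv X|\leq\Big(\sqrt{nR}+\frac{4R}{\log R}\Big)\sqrt{G_\delta},\qquad w\leq X\cdot\nabla u+2R^{-1/4}.
\]
Integrating by parts and using~\eqref{Gd}, we find
\[
\int_\Omega\eta X\cdot\nabla u=-\int_\Omega u\dv(\eta X)\leq\frac{CR}{\log R}\Big(V(R)\int_\Omega G_\delta\eta^2\Big)^{1/2}+\frac{CV(R)}R\leq\frac{CV(R)}{\log R}.
\]
This proves the first estimate. The second one follows from~\eqref{SZ}, because $w$ is bounded.
\end{proof}

\subsection{Planar symmetry - proof of Theorem~\ref{th:growth}}

As $w$ is bounded, $E(R)\leq CV(R)$. If $u$ is bounded, Proposition~\ref{pr:log} gives $E(R)\leq CV(R)/\log R$. In both cases Lemma~\ref{l:rigid} applies.\qed

\section{Patterns in strictly convex domains - proof of Theorem~\ref{th:ex}}\label{s:ex}

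A transition layer feels a parallel wall only through its exponential tail, so a domain of width comparable to $\log R$ has room for it. If the layer is not parabolic, the small forces exerted by the boundary can be balanced by a superharmonic displacement. We turn this idea into explicit barriers.

\subsection{From barriers to stable solutions}

\begin{lemma}\label{l:barrier}
Let $f$ be smooth, and let $\underline u<\overline u$ be a smooth subsolution and a smooth supersolution in $\cO$, with $\D_\nu\underline u<0<\D_\nu\overline u$. Assume that $\overline u-\underline u$ and $\nabla\underline u$ are bounded, and that $f,f'$ are bounded on $(\inf\underline u,\sup\overline u)$. Then~\eqref{eq} has a stable solution between $\underline u$ and $\overline u$.
\end{lemma}

\begin{proof}
Minimize the energy in $\Omega_R$ among the functions that lie between the barriers and equal $\underline u$ on $\Omega\cap\D B_R$. By the variational method of sub- and supersolutions, a minimizer solves the equation, with the Neumann condition on $\D\Omega\cap B_R$. It touches neither barrier in $\cO\cap B_R$, by the strong maximum principle and Hopf's lemma. Hence its second variation is nonnegative on test functions supported in $\cO\cap B_R$. As $R\to\infty$, a subsequence converges locally smoothly to a stable solution $u$.

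It remains to bound $w=|\nabla u|$. Fix $x_0\in\Omega$ and a smooth, radially nonincreasing cut-off $\eta$ in $B_1(x_0)$. The oscillation of $u$ in this ball is bounded independently of $x_0$. For a large constant $A$, Bernstein's function $P=\eta^2w^2+A(u-u(x_0))^2$ satisfies $\Delta P\geq w^2-C$. Moreover $\D_\nu P\leq0$, by convexity and Lemma~\ref{l:bdry}. The maximum principle gives $w(x_0)\leq C$.
\end{proof}

Write $x=(t,y,s)\in\R\times\R^m\times\R$, with $m=n-2$. For a large $T$, both domains have the form
\begin{equation}\label{dom}
\Omega=\{t>T,\ \Xi<1\},\qquad \Xi=\Xi_1+\Xi_2+\Xi_3,\qquad \Xi_1=\frac{(1+|y|^2)^2}{\sigma(t)},\quad \Xi_2=\frac Tt .
\end{equation}
Here $\sigma\to\infty$ is increasing, $\sigma^{1/3}$ is concave, and $\Xi_3$ is either $t^{-3}\cosh(s/20)$ or $t^{-3}e^{-s/20}$.

The function $\Xi_1$ is obtained by composing the convex function $Y^4/\tau^3$ with $Y=\sqrt{1+|y|^2}$ and $\tau=\sigma^{1/3}$. So it is convex, and its Hessian dominates a positive multiple of that of $Y$. The Hessian of $\Xi_3$ is positive definite in $(t,s)$. Hence $\Omega$ is strictly convex, and $\nabla\Xi$ is an outer normal. We have
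\begin{equation}\label{Xit}
-\Xi_t=\frac{\sigma'}{\sigma}\,\Xi_1+\frac{\Xi_2+3\Xi_3}{t}>0,\qquad 0\leq y\cdot\nabla_y\Xi\leq4\Xi_1 .
\end{equation}
In both examples we use the corrector $h=\Xi_3/t$, which satisfies $h\leq1/T$ and $\Delta h\leq h/100$ in $\Omega$. In the barrier estimates, $c$ and $C$ do not depend on $T$, and $o(1)$ tends to $0$ uniformly in $\cO$ as $T\to\infty$.

\subsection{A bounded pattern}

\noindent\textbf{Step 1. The domain.} For a small $\eps\in(0,1/4)$, define $v$ by
\[
\frac t{v(t)}=\int_2^\infty\frac1{\cosh(\eps\log(t/\tau))}\,\frac{\tau\log\tau}{\mathcal V(\tau)}\,d\tau .
\]
Then $\int^\infty dt/v<\infty$ by Fubini's theorem, and $t/v\to0$ by dominated convergence. Keeping only $\tau\in[t/2,t]$ gives $t\,v(t)\log t\leq C\mathcal V(t)$ for large $t$. Differentiation gives
\[
|tv'/v-1|\leq\eps,\qquad |(t\D_t)^k\log v|\leq C_k\eps\quad(k\geq2).
\]
In particular $t\leq v\leq Ct^{1+\eps}$ for large $t$. Since $m\geq2$, the function $v^{4/(3m)}$ is concave if $\eps$ is small.

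Take $\sigma=v^{4/m}$ and $\Xi_3=t^{-3}\cosh(s/20)$ in~\eqref{dom}. In $\Omega$ we have $|y|^m\leq v(t)$ and $|s|\leq C\log t$. Therefore $V(R)\leq CRv(R)\log R\leq C\mathcal V(R)$.

The domain is uniformly smooth. Indeed, near $\D\Omega$, the derivatives of $\Xi$ of each order are controlled by $\Xi_3+t^{-1}+(1+|y|^2)^{3/2}/\sigma$. This function varies by a bounded factor on unit balls. On $\D\Omega$ it is at most $C_T|\nabla\Xi|$, as one sees by distinguishing which $\Xi_i$ is at least $1/3$.

\medskip\noindent\textbf{Step 2. The displacement.} Set
\[
\alpha=\frac1v\exp\Big(-4\int_t^\infty\frac1v\Big),\qquad k=\frac1m\Big(\frac{v'}v-\frac2v\Big),\qquad \phi=\int_t^\infty\alpha-\frac12\alpha k|y|^2 .
\]
In $\cO$ we have $|y|^2\leq Ct^{1+\eps}$, $k>0$ and $\alpha=(1+o(1))/v$. It follows that $0<\phi<1$, that $\phi_t=-\alpha(1+O(t^{\eps-1}))$, and that
\[
\Delta\phi=-\frac{2\alpha}v+O(\alpha t^{\eps-2})=-\frac{2+o(1)}{v^2},\qquad |\nabla\phi|^2=\frac{1+o(1)}{v^2}.
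\]
On $\D\Omega$, \eqref{Xit} gives
\[
\nabla\Xi\cdot\nabla\phi\geq\alpha\Big(\frac{8\,\Xi_1}{mv}+\frac{\Xi_2+\Xi_3}t-Ct^{\eps-2}\Big)\geq\frac c{v^2}\geq ct^{-5/2}.
\]

\noindent\textbf{Step 3. The barriers.} Let $g(s)=\tanh(s/\sqrt2)$ and $\overline u=g(s+\phi)+h$. Below, $g$ and its derivatives are evaluated at $s+\phi$. Since $|g''|\leq\sqrt2g'$,
\[
-\Delta\overline u-f(\overline u)\geq\frac{g'}{2v^2}-\frac h{100}-\big(f(g+h)-f(g)\big).
\]
If $|s|\geq3$, then $f'\leq-1$ on $[g,g+h]$ and the right-hand side is positive. If $|s|\leq3$, it is positive because $h=O(t^{-4})$. On the boundary,
\begin{equation}\label{bcheck}
\nabla\Xi\cdot\nabla\overline u\geq g'\big(ct^{-5/2}-|\Xi_s|\big)+|\Xi_s||h_s| .
\end{equation}
If $t^3\Xi_3\leq t^{1/3}$, then $|\Xi_s|\leq t^{-8/3}$. Otherwise $|s|\geq\frac{20}3\log t$, so that $g'\leq Ct^{-6}$ while $|h_s|\geq ct^{-11/3}$. In both cases~\eqref{bcheck} is positive for large $T$.

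By symmetry, $\underline u=g(s-\phi)-h$ is a subsolution with $\D_\nu\underline u<0$. Lemma~\ref{l:barrier} gives a bounded stable solution. It takes both signs, so it is a pattern.

\subsection{An unbounded pattern}

Now $m=1$, $\sigma=(\log t)^{4\gamma}$ and $\Xi_3=t^{-3}e^{-s/20}$. In $\Omega$ we have $|y|\leq\log^\gamma t$ and $s\geq-60\log t$. Hence $V(R)=O(R^2\log^\gamma R)$.

The function $U(s)=\log(1+e^s)$ solves $-U''=e^{-2U}-e^{-U}$, and $k:=U''/U'=1-U'$ is positive and decreasing. As $\Xi_s<0$, we may take $\underline u=U(s)$. Define
\[
\Pi(s)=\int_0^s\big(1+2U(\tau+1)\big)d\tau,\qquad r=\sqrt{t^2+\Pi(s)},\qquad \mathcal L=\Delta+2k(s+1)\D_s .
\]
In $\cO$, the function $r$ is comparable to $t+s_+$, and
\[
r\geq(1-o(1))t,\qquad |\nabla r|^2=1+O(1/r),\qquad 4\leq\mathcal L(r^2)\leq C.
\]
Fix $1<\gamma_1<\gamma_2<\gamma$ and set
\[
A(r)=(\log r)^{1-\gamma_1},\qquad \alpha=-A'(r),\qquad \lambda=\frac\alpha{r\log t},\qquad \phi=A-\frac{\gamma_2}2\lambda y^2 .
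\]
Then $0<\phi<1$, $\phi_s<0$, $\phi_t=-(1+o(1))\alpha t/r$, $|\nabla\phi|^2=o(\lambda)$ and $\lambda\geq r^{-5/2}$. Since $A''+A'/r=\gamma_1\alpha/(r\log r)$, we get
\[
\mathcal L\phi\leq(\gamma_1-\gamma_2+o(1))\lambda\leq-c\lambda.
\]
On $\D\Omega$, \eqref{Xit} gives
\[
\Xi_t\phi_t+\Xi_y\phi_y\geq\lambda\big((4\gamma-4\gamma_2-o(1))\Xi_1+\Xi_2+\Xi_3\big)\geq c\lambda.
\]

Let $\overline u=U(s+\phi)+h$. We have $k(s+\phi)\phi_s\leq k(s+1)\phi_s$, and therefore, with $U$ evaluated at $s+\phi$,
\[
-\Delta\overline u-f(\overline u)\geq c\lambda U'-\frac h{100}-\big(f(U+h)-f(U)\big).
\]
This is positive for $s\leq-3$, where $f'\leq-1/2$ on $[U,U+h]$. It is also positive for $s\geq-3$, where $h\leq Cr^{-4}$. On the boundary,
\[
\nabla\Xi\cdot\nabla\overline u\geq U'(c\lambda-2|\Xi_s|)+|\Xi_s||h_s|.
\]
If $t^3\Xi_3\leq t^{1/3}$, then $|\Xi_s|\leq Cr^{-8/3}$. Otherwise $U'\leq Ct^{-6}$ and $|h_s|\geq ct^{-11/3}$. So $\D_\nu\overline u>0$. Lemma~\ref{l:barrier} gives a stable solution $u\geq U(s)$, which is unbounded. This proves Theorem~\ref{th:ex}.\qed

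\section{Convex domains in dimension three - proof of Theorem~\ref{th:3d}}\label{s:3d}

The general scheme comes from~\cite{CFFS,CFFFS,LLWWWW}. One isolates a bounded cluster of points where $u$ is far from planar, transfers stability to the zero set, and applies Pogorelov's area argument~\cite{Po}. The function $q$ below, its weak Harnack inequality, and the use of Modica's estimate along normal lines appear in~\cite{LLWWWW}.

The new ingredients are Lemma~\ref{l:surface} and the comparison in Section~\ref{s:end}. The former handles the boundary and general potentials. The latter avoids gluing test functions. Together they make the estimates of~\cite{WW} unnecessary.

Let $u$ be a pattern as in the theorem. By the strong maximum principle, $a_-<u<a_+$ in $\cO$. All derivatives of $u$ are bounded. Hence any sequence of translates of $(\Omega,u)$ by points of $\cO$ has a subsequence converging smoothly to a stable solution in a uniformly smooth convex domain.

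Let $g$ solve $g'=\sqrt{2W(g)}$ with $g(0)=0$, and set
\[
\kappa_\pm=\sqrt{W''(a_\pm)},\qquad \mu=\int_\R g'^2,\qquad \theta=g^{-1}(u),\qquad q=1-|\nabla\theta|^2 .
\]
Note that $sg''(s)<0$ for $s\neq0$. The function $k=g''/g'$ is bounded together with all its derivatives.

\subsection{The defect in Modica's estimate}

\begin{lemma}\label{l:q}
We have $q\geq0$. Let $p(y)=\inf_{\Omega\cap B_1(y)}q$. For $x,y\in\cO$ with $|x-y|\leq\rho$,
\[
p(x)\leq C_\rho\,p(y),\qquad q(x)+|\nabla q(x)|+|\nabla^2\theta(x)|^2\leq C_\rho\,p(y)^{3/4}.
\]
\end{lemma}

\begin{proof}
The inequality $q\geq0$ is Modica's estimate~\cite{Mo}, and the argument of~\cite{CGS} adapts as follows. The function $P=\frac12w^2-W(u)$ satisfies $w^2\Delta P\geq2W'(u)\nabla u\cdot\nabla P$ and $\D_\nu P\leq0$. Suppose that $\sup P>0$. After passing to a limit of translates, the supremum is attained, and $w>0$ wherever it is attained. So $P$ is constant, by the strong maximum principle and Hopf's lemma. Then $w$ is bounded below and $u$ is unbounded along its gradient flow, which preserves $\cO$. This is absurd.

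We have $\Delta\theta=k(\theta)q$, $\D_\nu\theta=0$ and $|\nabla\theta|\leq1$. Hence all derivatives of $\theta$ are bounded. Differentiating, and using Lemma~\ref{l:bdry}, we get
\begin{equation}\label{qeq}
-\Delta q-2k(\theta)\nabla\theta\cdot\nabla q-2k'(\theta)|\nabla\theta|^2q=2|\nabla^2\theta|^2,\qquad \D_\nu q\geq0 .
\end{equation}
So $q$ is a nonnegative supersolution of an equation with bounded coefficients. This remains true after flattening the boundary and reflecting. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
\int_{\Omega\cap B_{\rho+1}(y)}q\leq C_\rho\,p(y),
\]
which implies the first estimate. Interpolation between $L^1$ and $C^{17}$ gives $\|q\|_{C^2(\Omega\cap B_\rho(y))}\leq C_\rho p(y)^{3/4}$. Equation~\eqref{qeq} then bounds $\nabla^2\theta$.
\end{proof}

If $q$ vanishes somewhere, then $q\equiv0$, $\theta$ is affine and $u$ is planar. \emph{From now on we assume that $q>0$, and we seek a contradiction.}

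Fix $\theta_0,\kappa_0>0$ such that $W''(u)\geq\kappa_0^2$ outside $\mathcal K=\{x\in\cO:|\theta|\leq\theta_0\}$. The set $\mathcal K$ is not empty. Otherwise we would have, say, $0<\inf u<a_+$, and a limit of translates would attain its minimum at a point where $\Delta u<0$. For a small $\eps_0>0$, let
\[
\mathcal B=\{x\in\mathcal K:q(x)\geq\eps_0\}\neq\emptyset,\qquad \Sigma=\{x\in\cO:u(x)=0\}.
\]
By Lemma~\ref{l:q}, $\Sigma$ is a uniformly smooth surface within any fixed distance of $\Sigma\setminus\mathcal B$, once $\eps_0$ is small. There, its area in unit balls is bounded, and it meets $\D\Omega$ orthogonally.

Let $\nn=\nabla\theta/|\nabla\theta|$. Let $H=\dv\nn$ and $K$ be the mean and Gauss curvatures of $\Sigma$, and let $K^-=\max(-K,0)$. Since $H=k(\theta)q/|\nabla\theta|+\nabla q\cdot\nabla\theta/(2|\nabla\theta|^3)$, we have on $\Sigma\setminus\mathcal B$
\begin{equation}\label{curv}
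|\nabla\nn|\leq Cp^{3/8},\qquad |H|+|K|\leq Cp^{3/4},\qquad K\leq H^2/4\leq Cp^{3/2}.
\end{equation}

\subsection{A stability inequality on the zero set}

Let $\eta\geq0$ be Lipschitz with compact support in $\Sigma\setminus\mathcal B$; it need not vanish on $\D\Omega$. Fix a smooth function $0\leq\chi_0\leq1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $y\in\Sigma\setminus\mathcal B$ and $s\in\R$, put
\[
\ell(y)=q(y)^{-1/4},\qquad \chi=\chi_0(s/\ell(y)),\qquad \alpha=\eta(y)\chi,\qquad \pi(y,s)=y+s\nn(y).
\]
By~\eqref{curv}, $\ell|\nabla\nn|\leq Cp^{1/8}$. So $\pi$ is a local diffeomorphism on $\{|s|<2\ell\}$, with Jacobian
\[
J=1+Hs+Ks^2=1+O(p^{1/8}).
\]
By convexity, $I_y=\{|s|<2\ell(y):\pi(y,s)\in\Omega\}$ is an interval $(s_-,s_+)$ containing $0$ if $y\in\Omega$, and it is empty if $y\in\D\Omega$. We give the tube $\mathcal T=\{(y,s):s\in I_y\}$ the flat metric pulled back by $\pi$, and define on $\Omega$
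\begin{equation}\label{zeta}
\zeta(x)=\Big(\sum_{\pi(y,s)=x}\alpha^2g'(s)^2\Big)^{1/2}.
\end{equation}
The number of nonzero terms is bounded, by compactness. No term comes from $y\in\D\Omega$. So $\zeta$ is Lipschitz and has compact support in $\cO$. The tube is allowed to cross other sheets of $\Sigma$.

\begin{lemma}\label{l:surface}
If $\eps_0$ is small enough, then for every such $\eta$,
\[
0\leq\F(\zeta)\leq\mu\int_\Sigma\Big(\frac32|\nabla\eta|^2-K^-\eta^2\Big).
\]
\end{lemma}

\begin{proof}
In this proof $g$ stands for $g(s)$ and $p$ for $p(y)$. On $\mathcal T$ we set $Y=g-u$. The identity
\[
2(1-\D_s\theta)=q+|\nabla\theta-\nn(y)|^2
\]
and Lemma~\ref{l:q} show that
\begin{equation}\label{Y}
sY\geq0,\qquad |Y|\leq C_\rho p^{3/4}\ \text{ for }|s|\leq\rho,\qquad |Y|\geq c_\rho p\ \text{ for }1\leq|s|\leq\rho .
\end{equation}

\noindent\textbf{Step 1. A multiplier.} Let $\Phi(Y)=\int_0^Ye^{-M|\tau|}d\tau$, with $M$ large. We construct an interval $I_0=[-\sigma_-,\sigma_+]\supset[-1,1]$ and a Lipschitz function $B(s)$, of class $C^1$ away from $0$, with the following properties.
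\begin{itemize}
\item[(a)] $sB\leq0$, $|B|\leq|g''|$ and $\int_\R g'B=0$.
\item[(b)] $B'=\frac32\kappa_\pm|B|>0$ for $\pm s>\sigma_\pm$.
\item[(c)] On $\mathcal T$, the quantity
\[
\mathcal E=\big(W''(u)-W''(g)\big)g'^2+B''\Phi(Y)-B\Phi'(Y)\big(W'(g)-W'(u)\big)
\]
is $O(Y^2)$ for $s\in I_0$, and is at most $-c|B\Phi(Y)|$ for $s\notin I_0$.
\end{itemize}
We describe $B$ for $s\geq0$; the other side is treated in the same way. Write $\kappa=\kappa_+$, $\lambda=\frac32\kappa$ and $\psi(s)=g'(s)\int_0^sg'^{-2}$. For large $\sigma$, set
\[
B=g''+\eps_\sigma\psi\ \text{ on }[0,\sigma],\qquad B=B(\sigma)e^{-\lambda(s-\sigma)}\ \text{ on }[\sigma,\infty),\qquad \eps_\sigma=-\frac{g'''+\lambda g''}{\psi'+\lambda\psi}(\sigma).
\]
This choice of $\eps_\sigma$ makes $B$ of class $C^1$ at $\sigma$. As $s\to\infty$, the ratios $g''/g'$ and $g'''/g''$ tend to $-\kappa$, and $\psi'/\psi$ tends to $\kappa$. Hence $\eps_\sigma\psi(\sigma)/|g''(\sigma)|\to1/5$. The ratio $\psi/|g''|$ is locally bounded on $[0,\infty)$ and eventually increases to infinity. For large $\sigma$ we therefore have
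\[
g''<B<0\ \text{ on }(0,\infty),\qquad g'^2\leq Cg'(\sigma)|B|\ \text{ on }[\sigma,\infty).
\]
As $\sigma\to\infty$, the integral $\int_0^\infty g'|B|$ tends to $g'(0)^2/2$ from below, and it is continuous in $\sigma$. The same holds on the negative side. So we can choose arbitrarily large $\sigma_\pm$ for which $\int_\R g'B=0$. This gives (a) and (b).

On $[0,\sigma]$ we have $B''-W''(g)B=W'''(g)g'^2$, so the linear term in $Y$ cancels in $\mathcal E$. For $s>\sigma$, we use $e^{MY}-1\geq MY(1+MY/2)$ to get
\[
\Phi'(Y)\big(W'(g)-W'(u)\big)\leq\frac{W''(g)+CY}{1+MY/2}\,\Phi(Y)\leq2\kappa^2\Phi(Y),
\]
if $M$ and $\sigma$ are large. Also $|W''(u)-W''(g)|\leq C_M\Phi(Y)$. Thus
\[
\mathcal E\leq\big(C_Mg'(\sigma)-\kappa^2/4\big)|B|\Phi(Y).
\]
We fix $M$, large enough that also $\int|g''|\leq M\mu/8$. We then fix $\sigma_\pm$ so large that (c) holds. From here on, constants may depend on $M$ and $\sigma_\pm$, but not on $\eps_0$.

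\medskip\noindent\textbf{Step 2. Use of the equation.} We abbreviate $\Phi=\Phi(Y)$ and $\Phi'=\Phi'(Y)$. By~\eqref{zeta} and the Cauchy--Schwarz inequality, $\F(\zeta)$ is at most the integral over $\mathcal T$ of
\[
|\nabla(\alpha g')|^2+W''(u)\alpha^2g'^2=g'^2|\nabla\alpha|^2+\D_s(\alpha^2g'g'')+\alpha^2\big(W''(u)-W''(g)\big)g'^2 .
\]
Let $Z=\alpha^2B\Phi'$. Its sum over the fibers of $\pi$ is a test function for~\eqref{eq}. Hence the expression
\[
\nabla u\cdot\nabla Z+W'(u)Z=\D_s(g'Z)-\nabla Y\cdot\nabla Z-\big(W'(g)-W'(u)\big)Z
\]
has zero integral over $\mathcal T$. By (a) and~\eqref{Y}, $B\Phi''=M|B|\Phi'$. Young's inequality then gives
\[
-\nabla Y\cdot\nabla Z\leq-\alpha^2B'\,\D_s\Phi+\frac{|B|}M|\nabla\alpha|^2 .
\]
We add the two expressions. The product $B'\Phi$ is Lipschitz in $s$, because $Y=0$ at $s=0$. With
\[
\mathcal C=g'g''+g'B\Phi'-B'\Phi,
\]
we obtain
\[
\F(\zeta)\leq\int_{\mathcal T}\Big(g'^2+\frac{|B|}M\Big)|\nabla\alpha|^2+\D_s(\alpha^2\mathcal C)+\alpha^2\mathcal E+B'\Phi\,\D_s\alpha^2 .
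\]
Lemma~\ref{l:q} gives $|\nabla(1/\ell)|\leq C$ and $\ell\geq cp^{-3/16}$. The terms that contain a derivative of $\chi$ live in $\{|s|\geq\ell\}$, where $g'$, $B$ and $B'$ are exponentially small. They contribute $O(p^2\eta^2)$ on each normal line. For small $\eps_0$, an integration by parts in $s$ yields
\begin{equation}\label{FI}
\F(\zeta)\leq\int_\Sigma\frac54\mu|\nabla\eta|^2+\big(\mathcal I+Cp^2\big)\eta^2,\qquad
\mathcal I(y)=\big[\chi^2\mathcal CJ\big]_{s_-}^{s_+}+\int_{I_y}\chi^2\big(\mathcal EJ-\mathcal CJ_s\big)ds .
\end{equation}

\noindent\textbf{Step 3. Integration along the normals.} Write $\mathcal C=\mathcal C_0+\mathcal C_1$, with $\mathcal C_0=g'(g''+B)$. By (a), $s\,\mathcal C_0\leq0$ and $\int_\R\mathcal C_0=0$. Since $J_s=H+2Ks$, we deduce that
\[
-\int_\R\mathcal C_0J_s\,ds=\mu_1K,\qquad \mu_1:=-2\int_\R s\,\mathcal C_0\geq\mu .
\]
By~\eqref{curv}, $|J_s|\leq Cp^{3/4}(1+|s|)$, which is at most $Cp^{1/2}$ on $I_y$.

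For $s\in I_0$, we have $\mathcal C_1=O(p^{3/4})$ and $\mathcal E=O(p^{3/2})$, by~\eqref{Y} and (c). For $s\notin I_0$, properties (a) and (b) give
\[
|\mathcal C_1|\leq C|B\Phi|,\qquad \operatorname{sgn}(s)\,\mathcal C\leq-|g'g''|.
\]
There, the term $\mathcal C_1J_s$ is absorbed by $\mathcal EJ$. Hence
\begin{equation}\label{I2}
\mathcal I\leq\big[\chi^2\mathcal CJ\big]_{s_-}^{s_+}-\int_{I_y}\chi^2\mathcal C_0J_s-c\int_{I_y\setminus I_0}\chi^2|B\Phi|+Cp^{3/2}.
\end{equation}
Let $s_0=\max\sigma_\pm+1$, and let $E$ be the set of $y\in\Omega$ for which $I_y$ does not contain $[-s_0,s_0]$.

Suppose that $y\notin E$. The third term of~\eqref{I2} is at most $-cp$, by~\eqref{Y}. We replace the second term by $\mu_1K$. The range $|s|\geq\ell$ produces an error $O(p^2)$. An endpoint with $|s_\pm|<\ell$ produces an error of at most $Cp^{1/2}|g'g''|(s_\pm)$, which is absorbed by the first term. With~\eqref{curv}, we get $\mathcal I\leq-\mu K^--cp$.

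If $y\in E$, \eqref{I2} and the inequality $s\,\mathcal C_0\leq0$ still give $\mathcal I\leq Cp^{3/4}$. In all cases,
\begin{equation}\label{I3}
\mathcal I\leq-\mu K^--cp+Cp^{3/4}\mathbf 1_E .
\end{equation}

\noindent\textbf{Step 4. The boundary strip.} Let $\gamma$ be the integral curve of $\nn$ starting at $y$. Its curvature is at most $C|\nabla q|$, so $|\gamma(s)-\pi(y,s)|\leq Cp^{3/4}$ for $|s|\leq s_0$. As $\nn$ is Lipschitz and tangent to $\D\Omega$, Gronwall's lemma gives
\[
\dist(\gamma(s),\D\Omega)\geq c\min\big(1,\dist(y,\D\Omega)\big)\qquad\text{for }|s|\leq s_0.
\]
Therefore every $y\in E$ lies within distance $Cp^{3/4}$ of $\D\Omega$.

Cover this strip by boundary charts of $\Sigma$ of a fixed size and with bounded overlap. In each chart, $p$ is comparable to a constant, by Lemma~\ref{l:q}. The one-dimensional Sobolev inequality in the direction transverse to $\D\Sigma$ gives
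\[
\int_Ep^{3/4}\eta^2\leq C\int_\Sigma p^{3/2}\big(\eta^2+|\nabla\eta|^2\big).
\]
As $p\leq\eps_0$ on the support of $\eta$, the lemma follows from~\eqref{FI} and~\eqref{I3}.
\end{proof}

The value of $\eps_0$ is now fixed.

\subsection{Cut-off functions around a cluster}

\begin{lemma}\label{l:cluster}
There is $c_0>0$ such that $\int_{\Omega\cap B_1(x)}wG\geq c_0$ for every $x\in\mathcal B$. Moreover, for every $L_*>1$ there is a finite, nonempty, $1$-separated set $\mathcal P\subset\mathcal B$ such that $\dist(x,\mathcal P)\notin[1,L_*]$ for all $x\in\mathcal B$.
\end{lemma}

\begin{proof}
If the first claim fails, a limit of translates satisfies $|\theta(0)|\leq\theta_0$, $q(0)\geq\eps_0$ and $G=0$ in $\Omega\cap B_1$. For some unit vector $e$, the derivatives of this limit orthogonal to $e$ vanish on an open set. They vanish everywhere by unique continuation, so the limit has the form $U(e\cdot x)$. The constant $W(U)-\frac12U'^2$ is positive, since $q(0)>0$. Thus $U\equiv0$, or $U$ is periodic and non-constant. The first case is unstable, since $W''(0)<0$. In the second case $\int_{\Omega_R}w\geq cV(R)$ for large $R$, which contradicts Proposition~\ref{pr:log}.

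Let $\mathcal P_0$ be a maximal $1$-separated subset of $\mathcal B$. By the first claim and Proposition~\ref{pr:log}, it has $O(R/\log R)$ points in $B_R$. Link two points of $\mathcal P_0$ when their distance is at most $L_*+1$. An infinite connected class would have at least $cR$ points in $B_R$ for large $R$. So every class is finite, and we take any class as $\mathcal P$.
\end{proof}

Put $N=\#\mathcal P$, $d=\dist(\cdot,\mathcal P)$ and $S=\Sigma\cap\{1<d<L_*\}$, so that $S\subset\Sigma\setminus\mathcal B$. The number $L_*$ will be chosen last. No constant below depends on $L_*$ or on $\mathcal P$.

\begin{lemma}\label{l:cap}
For $L\geq3$ and $\eps>0$ there is $\Lambda(L,\eps)>L$ with the following property. If $L_*>\Lambda$, there is a Lipschitz function $\xi:S\to[0,1]$ with
\[
\xi=1\ \text{ on }\{d\leq L\},\qquad \xi=0\ \text{ on }\{d\geq\Lambda\},\qquad \int_S|\nabla\xi|^2\leq\eps N .
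\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal subset of $S\cap\Omega\cap\{d<L+1\}$ that is $\frac12$-separated for the length distance of $\Sigma$. It has at most $C_LN$ points. Let $\rho$ be the length distance to $\mathcal N$, so that $\rho\leq1$ on $S\cap\{d<L+1\}$. For $1\leq r\leq\Lambda-L-1$, let $\mathcal A(r)$ be the area of $S\cap\{\rho<r\}$.

Consider a shortest path from $\mathcal N$ to an interior point of $S\cap\{\rho<r\}$. After time $1$ it lies in $S\cap\{d\geq3\}$. So it stays in the uniformly smooth part of $\Sigma$. There $\D\Sigma$ has nonnegative geodesic curvature, because $\Sigma$ meets the convex boundary $\D\Omega$ orthogonally. In a surface with this property, shortest paths between interior points avoid the boundary~\cite{Bi}. Our path is therefore a geodesic.

Along it, the Jacobian $j$ of geodesic polar coordinates satisfies $j''=-Kj\leq K^-j$, $j(0)=0$ and $j'(0)=1$. If the geodesic minimizes the distance to $\mathcal N$ up to time $\tau\leq r$, three integrations give
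\[
\int_0^\tau j\,dt\leq\frac{r^2}2+\frac12\int_0^\tau(r-t)^2K^-j\,dt .
\]
Integrate over the initial directions and sum over $\mathcal N$. With $\eta=(r-\rho)_+\min(1,(d-2)_+)$, Lemma~\ref{l:surface} gives
\[
\mathcal A(r)\leq C_Lr^2N+\frac12\int_SK^-\eta^2\leq C_Lr^2N+\frac34\int_S|\nabla\eta|^2\leq C_L'r^2N+\frac34\mathcal A(r).
\]
Hence $\mathcal A(r)\leq4C_L'r^2N$. Set $\Lambda'=\Lambda-L-1$ and $\xi=\big(1-\log\max(\rho,1)/\log\Lambda'\big)_+$. Then $\int_S|\nabla\xi|^2\leq C_L''N/\log\Lambda'$, and it suffices to take $\Lambda$ large.
\end{proof}

\subsection{Conclusion}\label{s:end}

Let $A=\|w\|_\infty/\min_{|s|\leq\theta_0+1}g'(s)$. We choose parameters in the following order.
\begin{enumerate}
\item Take $L_0\geq3$ large and $\eps>0$ small. Set $L_1=\Lambda(L_0,\eps)+\theta_0+1$.
\item Take $\delta>0$ small, depending on $L_1$, and set $\beta=\delta\cosh(\kappa_0d/2)$.
\item Take $L_2>L_1$ such that $\beta\geq\|w\|_\infty$ on $\{d\geq L_2\}$.
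\item Take $L_*>\Lambda(L_2+\theta_0+1,\eps)$, and then $\mathcal P$ from Lemma~\ref{l:cluster}.
\end{enumerate}
Let $\xi_1$ and $\xi_2$ be given by Lemma~\ref{l:cap} for $L=L_0$ and $L=L_2+\theta_0+1$. Let $\zeta$ be the function~\eqref{zeta} associated with $\eta=A(\xi_2-\xi_1)$. By Lemma~\ref{l:surface},
\begin{equation}\label{Fz}
\F(\zeta)\leq C\eps N .
\end{equation}
Define $h=(w-\zeta-\beta)_+$, which is supported in the compact set $\cO\cap\{d\leq L_2\}$.

\medskip\noindent\textbf{Step 1.} We claim that $h=0$ on $\mathcal K\cap\{d\geq L_1\}$. Let $x\in\mathcal K\cap\Omega$ with $L_1\leq d(x)\leq L_2$. Since $x\notin\mathcal B$, the norm $|\nabla\theta|$ is close to $1$ in $\cO\cap B_{\theta_0+1}(x)$. The gradient flow shows that a point $y\in\Sigma$ nearest to $x$ satisfies $|x-y|\leq\theta_0+1$. In particular $\eta(y)=A$.

The point $y$ is not on $\D\Omega$. Otherwise $-\nu(y)$ would point into $\Sigma$ and, by convexity, would decrease the distance to $x$. So $x=\pi(y,s)$ with $|s|\leq\theta_0+1\leq\ell(y)$. Hence $\zeta(x)\geq Ag'(s)\geq w(x)$, which proves the claim.

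\medskip\noindent\textbf{Step 2.} The function $\beta$ is the minimum of the finitely many functions $\delta\cosh(\kappa_0|\cdot-x|/2)$, $x\in\mathcal P$. Each of them is a supersolution of $-\Delta+\kappa_0^2$, and has a nonnegative normal derivative by convexity. So $\beta$ is a weak supersolution of the Neumann problem. By Step 1,
\[
\F(\beta,h)\geq\int_\Omega\big(W''(u)-\kappa_0^2\big)\beta h\geq-C_{L_1}\delta N .
\]
By the definition of $h$, we have $\F(h)=\F(w-\zeta-\beta,h)$. Stability then gives
\[
0\leq\F\big(h+\tfrac12\zeta\big)=\F(w,h)-\F(\beta,h)+\tfrac14\F(\zeta).
\]
With~\eqref{sub} and~\eqref{Fz}, this yields
\begin{equation}\label{last}
\int_\Omega Gh\leq(C\eps+C_{L_1}\delta)N .
\end{equation}

\noindent\textbf{Step 3.} Let $x\in\mathcal P$. We know that $\eta\leq A$, that $\eta=0$ on $\{d\leq L_0\}$, and that the area of $S$ in unit balls is bounded. The exponential decay of $g'$ therefore gives $\int_{\Omega\cap B_1(x)}\zeta^2\leq Ce^{-cL_0}$. Since $G$ is bounded, Lemma~\ref{l:cluster} implies
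\[
\int_{\Omega\cap B_1(x)}Gh\geq c_0-C\int_{\Omega\cap B_1(x)}(\zeta+\beta)\geq\frac{c_0}2,
\]
if $L_0$ is large and $\delta$ is small. These balls have bounded overlap. Hence $\int_\Omega Gh\geq cN$, with $c$ independent of $\eps$ and $\delta$. This contradicts~\eqref{last} when $\eps$, and then $\delta$, are small. Theorem~\ref{th:3d} is proved.\qed

\end{document}
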